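\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\roman*.},ref={(\roman*)}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Ind}{\texttt{Independence}}
\newcommand{\UC}{\texttt{UCouple}}
\newcommand{\UI}{\texttt{UInduce}}
\newcommand{\lin}{\psi_{\mathrm{lin}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
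\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the variables that can be omitted\\ from an exchangeable representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exchangeable random structure can be generated from independent variables attached to finite sets of vertices. Coregliano and Towsner stated that the quasirandomness property $\UC[\ell]$ is equivalent to having a representation that uses nothing attached to sets of size at most $\ell$, provided that the larger sets also carry random orders. We show that this fails for every $\ell\ge2$. In fact, $\UC[\ell]$ does not even imply $\Ind[1]$.

We prove a corrected theorem that applies to an arbitrary set of sizes. Each limit has a \emph{spectrum}, and two limits are uniquely coupleable exactly when their spectra are disjoint. The spectrum is contained in $B$ exactly when the limit can be generated from real variables on sets with sizes in $B$, together with orders whose choice does not affect the distribution. Orders are needed only on sets of prime size at most $\min B$, and none of these primes can be dropped. We also answer a question of Coregliano and Razborov: the $\UI[\ell]$ limits are exactly those definable from an $\Ind[\ell]$ limit and an independent linear order.
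\end{abstract}

\section{Introduction}

To generate a random structure, attach an independent uniform number $x_A\in[0,1]$ to each finite non-empty set $A$ of vertices. Then decide whether a relation holds on a tuple by applying a fixed rule to the numbers attached to the subsets of that tuple. The Aldous--Hoover Theorem~\cite{Hoo79,Ald81} says that every exchangeable structure whose restrictions to disjoint sets are independent arises in this way. We call $|A|$ the \emph{level} of $x_A$.

\begin{example}[{\cite{CR23,CT24}}]
The rules ``$x_{ab}<1/2$'' and ``$(x_a+x_b+x_{ab})\bmod 1<1/2$'' both generate the quasirandom graph. The second rule uses level $1$ unnecessarily. In contrast, the quasirandom tournament cannot be generated without level $1$, because $x_{ab}$ does not distinguish $a$ from $b$.
\end{example}

The problem of deciding which variables can be omitted goes back to Hoover~\cite{Hoo79}. Coregliano and Razborov~\cite{CR23} write $\Ind[\ell]$ for the property that all levels up to $\ell$ can be omitted. They also introduced the weaker property $\UC[\ell]$, which amounts to the structure being \emph{probabilistically} independent of these levels. The tournament separates the two properties when $\ell=1$. They asked whether $\UC[\ell]$ implies $\Ind[\ell']$ for $\ell'<\ell$.

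Following Crane and Towsner~\cite{CT18}, one can give each set $A$ a random linear order $<_A$ in addition to $x_A$. The tournament then needs level $2$ only. The main theorem of Coregliano and Towsner~\cite[Theorem~2.2]{CT24} asserts that, once these orders are available, $\UC[\ell]$ allows all data of level at most $\ell$ to be omitted. They deduce a positive answer to the question above~\cite[Theorem~2.3]{CT24}. The following example contradicts both statements.

\begin{example}\label{ex:signs}
Let $e(a,b)=-e(b,a)\in\{\pm1\}$ be a uniformly random tournament, and let $s(a,b,c)$ be independent uniform signs indexed by the ordered triples. For distinct vertices put
\[
X(a,b,c,d)=e(a,b)\,s(a,b,c)\,s(b,a,d).
\]
\end{example}

Reversing the arc between $a$ and $b$ has the same effect on $X$ as negating all the signs $s(a,b,\cdot)$. Hence $X$ is independent of $e$, and it satisfies $\UC[2]$. To compensate for the reversal, however, we had to choose between $s(a,b,\cdot)$ and $s(b,a,\cdot)$. We will see that such a choice is unavoidable: every representation of $X$ must distinguish $a$ from $b$ through data attached to subsets of $\{a,b\}$.

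The example suggests the correct statement. A rule may have to consult orders on small sets even when the distribution it produces does not depend on them. We call such a rule \emph{order-blind}. Our main theorem says that the levels of real variables needed by an order-blind rule form an invariant of the distribution, its \emph{spectrum}, and that this invariant is detected by unique coupleability. The theorem applies to arbitrary sets of levels. It gives a proof of the case $\ell=1$ of~\cite[Theorem~2.2]{CT24}, and it determines for which sets the question on $\ast$-$B$-compatibility in~\cite[Section~11]{CT24} has a positive answer.

Here is the idea of the proof. We adjoin an infinite set $W$ of auxiliary vertices and remove the unwanted variables from the rule on $W\cup V$, by induction on the size of the finite set $V$. Because $W$ is infinite, replacing the unwanted variables on $V$ by shared values does not change the relevant conditional distribution. The Hoover--Kallenberg equivalence theorem then lets us compensate for the replacement by altering only variables whose index contains $V$. This operation requires an enumeration of $V$, which is what the order $<_V$ provides.

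Several of the tools are familiar. An infinite auxiliary vertex set appears in proofs of the Aldous--Hoover Theorem~\cite{Kal05,Aus08} and in the types of~\cite{CT24}. Our definition of the spectrum is a variant of the uniqueness of overlapping types in~\cite[Section~5]{CT24}, and we analyze it with the Hoeffding decomposition~\cite{Hoe48} and box norms~\cite{Gow06}. Our counterexamples rest on the non-split extension $\ZZ_{p^2}\to\ZZ_p$, a mechanism known from finite covers in model theory~\cite{EMI97}. The proof of our result on $\UI[\ell]$ uses ultralimits in the spirit of~\cite{ES12} and is related to Kallenberg's representation of contractable arrays~\cite[Chapter~7]{Kal05}.

\subsection{Organization}

Section~\ref{sec:basic} contains the definitions and the main statements. Section~\ref{sec:counter} gives the counterexamples. Section~\ref{sec:spec} shows that the spectrum is well defined, and Section~\ref{sec:couple} relates it to couplings. Section~\ref{sec:omit} constructs order-blind representations, and Section~\ref{sec:orders} determines which orders they need. Section~\ref{sec:induce} treats $\UI[\ell]$, and Section~\ref{sec:conc} lists what remains open.

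\section{Notation, basic definitions and main theorems}\label{sec:basic}

Languages are finite and relational, and predicates hold only on injective tuples. We write $X_S$ for the substructure of $X$ induced on $S$, and $[s]=\{1,\dots,s\}$. A \emph{limit} is the law of an exchangeable random structure on a countably infinite set whose restrictions to disjoint sets are independent. This is equivalent to the flag algebra and theon definitions~\cite{CR20}. For a random structure $X$, the space $L^2(X)$ consists of its square-integrable functions.

\subsection{Representations and couplings}

Give each finite non-empty set $A$ of vertices a variable $\eta_A$, consisting of a uniform \emph{real variable} $x_A\in[0,1]$ and a fixed finite number of uniform \emph{order variables} on $A$, all independent. Several real variables on the same set can be merged into one. For an injective $s$-tuple $\alpha$, let $\alpha^*\eta$ be the variables on the subsets of its image, transported to $[s]$ by $\alpha$.

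A \emph{$\ast$-representation} of a limit $\phi$ consists of a measurable set $\mathcal N_R$ for each predicate $R$, such that the structure defined by
\[
X\models R(\alpha)\iff\alpha^*\eta\in\mathcal N_R
\]
has law $\phi$. It is \emph{ordinary} if it uses no order variables. Every limit has an ordinary representation, by the Aldous--Hoover Theorem.

For $B\subseteq\NN_+$, a limit is \emph{$B$-compatible} if it has an ordinary representation using only levels in $B$. It is \emph{$\ast$-$B$-compatible} if it has a $\ast$-representation whose real and order variables all have levels in $B$. For $B=\NN_+\setminus[\ell]$, these properties are called $\Ind[\ell]$ and \emph{$\ast$-$\ell$-independence}.

A \emph{coupling} of two limits is a limit in the disjoint union of their languages having them as reducts. They are \emph{uniquely coupleable} if their only coupling is the independent one, denoted by $\otimes$. A limit satisfies $\UC[\ell]$ if it is uniquely coupleable with every $[\ell]$-compatible limit. It satisfies $\UI[\ell]$ if, in every coupling $(X,H)$ with a limit of $\ell$-uniform hypergraphs and for every finite $V$, the isomorphism type of $X_V$ is independent of the event that $V$ is a clique of $H$. The limit of linear orders is $\lin$. If $I$ defines the predicates of one language by quantifier-free formulas in another, then $I^*(\psi)$ is the limit obtained by applying these formulas to $\psi$.

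\begin{definition}
A $\ast$-representation with one order variable per set is \emph{order-blind} if $X$ is independent of the family of all order variables. Equivalently, on each finite vertex set, every fixed choice of the orders gives the same law.
\end{definition}

\begin{definition}
Given a $\ast$-representation of $\phi$ and a finite non-empty set $A$, let $\cC_A=\sigma(\eta_C:A\not\subseteq C)$. The \emph{spectrum} $\Spec(\phi)$ is the set of sizes $|A|$ for which $X$ and $\eta_A$ are not conditionally independent given $\cC_A$.
\end{definition}

Corollary~\ref{cor:spec} shows that the spectrum does not depend on the representation. We will use the following published theorem.

\begin{theorem}[Hoover, Kallenberg {\cite[Theorem~7.28]{Kal05}}]\label{thm:HK}
Let $\xi_C,u_C$ be independent uniform variables indexed by all finite subsets $C$ of a countably infinite set, including $C=\varnothing$. Let $Y(\xi)$ and $Y'(\xi)$ be arrays indexed by the injective tuples $\alpha$, including the empty one, with entries $f_{|\alpha|}(\alpha^*\xi)$ and $f'_{|\alpha|}(\alpha^*\xi)$ in standard Borel spaces, where $f_s,f'_s$ are measurable. Suppose that the two arrays have the same law. Then there are measurable functions $h_s$, invariant under relabeling by permutations of $[s]$, such that each
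\[
\tilde\xi_C=h_{|C|}\bigl((\xi_{C'},u_{C'})_{C'\subseteq C}\bigr)
\]
is uniform conditionally on $(\xi_{C'},u_{C'})_{C'\subsetneq C}$, and $Y(\tilde\xi)=Y'(\xi)$ almost surely.
\end{theorem}

By measure isomorphism, $\xi_C$ may equally well be uniform in a cube whose dimension depends on $|C|$.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
The following are equivalent for a limit $\phi$ and a set $B\subseteq\NN_+$.
\begin{enumerate}
\item\label{it:spec} $\Spec(\phi)\subseteq B$.
\item\label{it:couple} $\phi$ is uniquely coupleable with every $\ast$-$(\NN_+\setminus B)$-compatible limit.
\item\label{it:blind} $\phi$ has an order-blind representation whose real variables have levels in $B$.
\item\label{it:extra} $\phi$ is both $(B\cup\{1\})$-compatible and $\ast$-$(B\cup\{2\})$-compatible.
\end{enumerate}
For $B=\NN_+\setminus[\ell]$, they are also equivalent to $\UC[\ell]$.
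\end{theorem}

Taking $B=\NN_+\setminus\{1\}$ shows that $\UC[1]$ is equivalent to $\ast$-$1$-independence. The equivalence of the first two items is a case of a complete description of unique coupleability.

\begin{theorem}\label{thm:disjoint}
Two limits are uniquely coupleable if and only if their spectra are disjoint.
\end{theorem}

The extra levels in item~\ref{it:extra} cannot in general be removed.

\begin{theorem}\label{thm:counter}
For every $\ell\ge2$, there is a limit satisfying $\UC[\ell]$ that neither satisfies $\Ind[1]$ nor is $\ast$-$2$-independent.
\end{theorem}

Thus the question of Coregliano and Razborov has a negative answer for all $\ell>\ell'\ge1$. The next theorem measures the obstruction.

\begin{theorem}\label{thm:orders}
Let $B\subseteq\NN_+$ be non-empty and let $b=\min B$.
\begin{enumerate}
\item\label{it:primes} If $\Spec(\phi)\subseteq B$, then $\phi$ has a $\ast$-representation with real variables at levels in $B$ and order variables only at the prime levels $p\le b$.
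\item\label{it:sharp} For each prime $p\le b$, there is a limit with spectrum $\{b\}$ such that every $\ast$-representation of it with real variables at levels in $B$ uses order variables of level $p$.
\item\label{it:reduce} A limit $\phi$ is $B$-compatible if and only if $\Spec(\phi)\subseteq B$ and $\phi\in\Ind[b-1]$.
\end{enumerate}
Consequently, the conditions of Theorem~\ref{thm:main} are equivalent to $\ast$-$B$-compatibility for all limits exactly when $b\le2$, and to $B$-compatibility for all limits exactly when $b=1$.
\end{theorem}

Finally, we answer the question on $\UI[\ell]$ that was posed in~\cite{CR23} and repeated in~\cite[Section~11]{CT24}. The question asks only for $\psi\in\UC[\ell]$ in the statement below.

\begin{theorem}\label{thm:induce}
Let $\ell\ge1$. A limit $\phi$ satisfies $\UI[\ell]$ if and only if $\phi=I^*(\psi\otimes\lin)$ for some $\psi\in\Ind[\ell]$ and some quantifier-free definition $I$.
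\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{ll}
Result & Proved in\\ \hline
Theorem~\ref{thm:main}, \ref{it:spec}$\iff$\ref{it:couple} and the statement on $\UC[\ell]$ & Corollary~\ref{cor:couple}\\
Theorem~\ref{thm:main}, \ref{it:spec}$\implies$\ref{it:blind} & Proposition~\ref{prop:omit}\\
Theorem~\ref{thm:main}, \ref{it:blind}$\implies$\ref{it:extra}$\implies$\ref{it:spec} & Corollary~\ref{cor:extra}\\
Theorem~\ref{thm:disjoint} & Propositions~\ref{prop:disj} and~\ref{prop:common}\\
Theorems~\ref{thm:counter}, \ref{thm:orders} and~\ref{thm:induce} & Sections~\ref{sec:counter}, \ref{sec:orders} and~\ref{sec:induce}
\end{tabular}
\caption{Where the main results are proved.}
\end{table}

\section{Limits that must break a symmetry}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. We work with a general prime $p$, as this will be needed for Theorem~\ref{thm:orders}. The case $p=2$, $k=3$ is Example~\ref{ex:signs} in additive notation.

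Fix a prime $p$ and an integer $k>p$. For an injective $p$-tuple $\alpha$, let $\rho\alpha=(\alpha_2,\dots,\alpha_p,\alpha_1)$. Choose $t(\alpha)\in\ZZ_p$ so that $t(\rho\alpha)=t(\alpha)+1$ for all $\alpha$. For each injective $k$-tuple $(\alpha,\gamma)$, independently choose $\theta(\alpha,\gamma)$ uniformly among the elements of $\ZZ_{p^2}$ congruent to $t(\alpha)$ modulo $p$. For injective $(\alpha,\gamma,\delta)$ with $|\gamma|=|\delta|=k-p$, put
\[
X(\alpha,\gamma,\delta)=\theta(\rho\alpha,\delta)-\theta(\alpha,\gamma)\in\ZZ_{p^2}.
\]
We regard $X$ as a structure with one predicate for each value.

\begin{lemma}\label{lem:example}
The law $\phi_{p,k}$ of $X$ does not depend on $t$. It is a limit with an order-blind representation whose real variables have level $k$, and it satisfies $\UC[k-1]$.
\end{lemma}

\begin{proof}
Two choices of $t$ differ by a constant on each $\rho$-orbit. Adding a lift of this constant to all $\theta(\alpha,\gamma)$ with $\alpha$ in that orbit carries one law of $\theta$ to the other and leaves $X$ unchanged.

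For the representation, let $t(\alpha)=0$ when $\alpha_1$ is the least entry in the order on the image of $\alpha$. For each $k$-set $A$, extract $k!$ independent uniform elements of $\ZZ_p$ from $x_A$, assign them to the enumerations of $A$ using $<_A$, and use them to choose $\theta$. Every choice of the orders gives the law $\phi_{p,k}$.

Now take all orders to be induced by the real variables of level $1$. This gives an ordinary representation in which $X$ is independent of the family of all variables of level less than $k$. By~\cite[Theorem~3.10]{CR23}, this property is equivalent to $\UC[k-1]$.
\end{proof}

\begin{proposition}\label{prop:counter}
Every $\ast$-representation of $\phi_{p,k}$ uses real variables of some level less than $p$ or order variables of level $p$.
\end{proposition}

\begin{proof}
For pairwise disjoint tuples, the definition of $X$ gives, almost surely,
\begin{gather}
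X(\alpha,\gamma,\delta)\equiv1\pmod p,\label{eq:one}\\
X(\alpha,\gamma,\delta)=X(\alpha,\gamma',\delta)+X(\alpha,\gamma,\delta')-X(\alpha,\gamma',\delta'),\label{eq:rect}\\
\sum_{i\in\ZZ_p}X(\rho^i\alpha,\gamma_i,\gamma_{i+1})=0.\label{eq:loop}
\end{gather}
Suppose that some representation uses neither kind of variable, and discard these variables. Fix $\alpha$ and let $z=\alpha^*\eta$. Then $z$ consists of one real variable, which rotation fixes, and of orders on proper subsets of $[p]$. The group $\ZZ_p$ acts freely on the non-empty proper subsets of $[p]$, so these orders can be chosen invariantly. Hence $z$ is fixed by rotation with positive probability.

Let $y_\gamma$ consist of the variables on those subsets of $\alpha\cup\gamma$ that meet $\gamma$, transported by $(\alpha,\gamma)$. For disjoint tuples $\gamma$, the $y_\gamma$ are i.i.d.\ and independent of $z$. Replacing $\alpha$ by $\rho\alpha$ acts on $y_\gamma$ by a measure-preserving map, which we also call $\rho$.

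The right side of~\eqref{eq:rect} involves no variable whose index meets both $\gamma$ and $\delta$. Therefore $X(\alpha,\gamma,\delta)=g(z,y_\gamma,y_\delta)$ almost surely, for some measurable $g$. Condition on a rotation-invariant value of $z$ for which this identity, its rotations and \eqref{eq:one}--\eqref{eq:loop} hold almost surely. Fixing typical $y_{\gamma'},y_{\delta'}$ in~\eqref{eq:rect} gives functions $q,r$ with $g(z,y,y')=q(y')-r(y)$ almost everywhere. Since $z$ is invariant,
\[
X(\rho^i\alpha,\gamma,\delta)=q(\rho^iy_\delta)-r(\rho^iy_\gamma).
\]
Put $c(y)=q(y)-r(\rho y)$. Equation~\eqref{eq:loop} becomes $\sum_{i\in\ZZ_p}c(\rho^{i-1}y_{\gamma_i})=0$. The summands are i.i.d., so $c$ is almost everywhere a constant $\lambda$ with $p\lambda=0$ in $\ZZ_{p^2}$. Thus $\lambda\equiv0\pmod p$. On the other hand, \eqref{eq:one} shows that $q$ and $r$ are almost everywhere constant modulo $p$, with difference $1$. Thus $\lambda\equiv1\pmod p$, a contradiction.
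\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Lemma~\ref{lem:example} and Proposition~\ref{prop:counter} to $\phi_{2,\ell+1}$.
\end{proof}

\begin{remark}
The gap in~\cite{CT24} is in the weak amalgamation part of Lemma~9.5. Two points with the same amalgamating types on sets of size at most $k$ are assumed there, by induction, also to have the same coordinates of level less than $k$. The induction hypothesis controls the law of the dissociated type given these coordinates. The reduction requires control of its \emph{joint} law with the amalgamating types of the $k$-sets. We do not use any result of~\cite{CT24}.
\end{remark}

\section{The spectrum}\label{sec:spec}

We now express the spectrum in terms of $X$ alone. Section~\ref{sec:omit} needs this for a slightly larger class of representations.

In a \emph{sorted representation}, the countable vertex set $U$ is partitioned into one or two infinite sorts. There are independent variables $\eta_A$ for all finite $A\subseteq U$, including $\varnothing$, and $X_S$ is a function of $(\eta_A)_{A\subseteq S}$. The distributions of the variables and the rule are required to be invariant only under sort-preserving injections. The law of $X$ is still required to be a limit, and in particular to be fully exchangeable.

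Fix a sorted representation. For finite non-empty $A$, put
\[
P_A=\EE[\,\cdot\mid\cC_A],\qquad Q_A=\EE[\,\cdot\mid\cC_A\vee\sigma(\eta_A)]-P_A.
\]
Thus $X$ and $\eta_A$ are conditionally independent given $\cC_A$ exactly when $Q_A$ vanishes on $L^2(X)$.

The Hoeffding decomposition is the orthogonal sum $L^2(\eta)=\bigoplus_HL_H$ over the finite families $H$ of finite sets. Here $L_H$ consists of the functions of $(\eta_C)_{C\in H}$ that have mean zero in each of these variables. The operator $P_A$ projects onto the sum of the $L_H$ for which no member of $H$ contains $A$. The operator $Q_A$ projects onto the sum of those for which $A$ is a maximal member of $H$. In particular,
\begin{equation}\label{eq:Q}
Q_A=(1-P_A)\prod_{w\in U\setminus A}P_{A\cup\{w\}},
\end{equation}
where the product of commuting projections converges strongly.

Adjoin a new vertex $a'$ of the same sort for each $a\in A$, and call the set of new vertices $A'$. The representation extends to $U\cup A'$ and represents the same limit there. For $\eps\subseteq A$ and a bounded function $F$ of the variables on $U$, let $F^\eps$ be its copy in which each $a\in\eps$ is replaced by $a'$. If $|G_a|\le1$ and $G_a$ involves no variable whose index contains $a$, then
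\begin{equation}\label{eq:box}
\Bigl|\EE\Bigl[F\prod_{a\in A}G_a\Bigr]\Bigr|^{2^{|A|}}\le\EE\Bigl[\prod_{\eps\subseteq A}F^\eps\Bigr].
\end{equation}
This is the usual box inequality. For each $a$ in turn, condition on the variables whose indices omit $a$ and apply Cauchy--Schwarz. This removes the copies of $G_a$ and duplicates the remaining factors. The products $\prod_aG_a$ span a dense subspace of $L^2(\cC_A)$, so $P_AF=0$ whenever the right side of~\eqref{eq:box} vanishes.

\begin{lemma}\label{lem:proj}
Let $A\subseteq U'\subseteq U$, with $A$ finite and non-empty and $U'$ infinite. Put $\cX(U')=\sigma(X_{U'\setminus\{a\}}:a\in A)$. Then $P_AF=\EE[F\mid\cX(U')]$ for every $F\in L^2(X_{U'})$.
\end{lemma}

\begin{proof}
We first show that, for any countable $U''\supseteq U'$,
\begin{equation}\label{eq:enlarge}
\EE[F\mid\cX(U'')]=\EE[F\mid\cX(U')].
\end{equation}
By density we may assume that $F$ is a function of $X_S$, where $A\subseteq S\subseteq U'$ and $S$ is finite. There is a bijection $U''\to U'$ fixing $S$, so the two sides have the same $L^2$ norm by exchangeability. They are projections of $F$ onto nested subspaces, so they are equal.

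We may therefore assume $U'=U$. Since $\cX(U)\subseteq\cC_A$, it suffices to prove $P_AF=0$ for bounded $F\in L^2(X)$ with $\EE[F\mid\cX(U)]=0$. By~\eqref{eq:enlarge}, also $\EE[F\mid\cX(U\cup A')]=0$. Every $F^\eps$ with $\eps\ne\varnothing$ is $\cX(U\cup A')$-measurable. Hence the right side of~\eqref{eq:box} is zero.
\end{proof}

\begin{corollary}\label{cor:spec}
The operators $P_A$ and $Q_A$ preserve $L^2(X)$, and their restrictions to it are determined by $\phi$. In every sorted representation, $Q_A$ vanishes on $L^2(X)$ if and only if $|A|\notin\Spec(\phi)$. Moreover, a $\ast$-$B$-compatible limit has spectrum contained in $B$, and a limit with empty spectrum is deterministic.
\end{corollary}

\begin{proof}
The first two statements follow from Lemma~\ref{lem:proj}, equation~\eqref{eq:Q} and exchangeability. If a representation does not use $\eta_A$, then $Q_A$ vanishes on $L^2(X)$. If the spectrum is empty, then in an ordinary representation every component of $F\in L^2(X)$ with $H\ne\varnothing$ vanishes, so $F$ is constant.
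\end{proof}

\section{Unique coupleability}\label{sec:couple}

This section proves Theorem~\ref{thm:disjoint}. The first direction extends the observation that $B$-compatible and $(\NN_+\setminus B)$-compatible limits are uniquely coupleable~\cite[Section~10]{CR23}.

\begin{proposition}\label{prop:disj}
Limits with disjoint spectra are uniquely coupleable.
\end{proposition}

\begin{proof}
Take an ordinary representation of a coupling $(X^1,X^2)$ of $\phi_1$ and $\phi_2$, and let $F_i\in L^2(X^i)$ have mean zero. If $F_i$ has a non-zero component in $L_H$, then $H\ne\varnothing$, and the size of every maximal member of $H$ lies in $\Spec(\phi_i)$. So $F_1$ and $F_2$ have no component in common, and $\EE[F_1F_2]=0$.
\end{proof}

\begin{proposition}\label{prop:common}
If $k\in\Spec(\phi_1)\cap\Spec(\phi_2)$, then $\phi_1$ and $\phi_2$ are not uniquely coupleable.
\end{proposition}

\begin{proof}
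Fix a $k$-set $A$, and first consider an ordinary representation of either limit. Choose a finite $S\supseteq A$ and a bounded function $F$ of $X_S$ with $G:=Q_AF\ne0$. In~\eqref{eq:Q}, only the factors with $w\in S$ affect $F$. Thus $G$ is a bounded function of $(x_C)_{C\subseteq S}$. It has mean zero in $x_A$, it does not depend on $x_C$ for $C\supsetneq A$, and it belongs to $L^2(X)$ by Corollary~\ref{cor:spec}.

Expanding in the Walsh basis, we find $g\colon[0,1]\to\{\pm1\}$ of mean zero such that $K=\int G\,g(x_A)\,dx_A$ is non-zero. Since $K$ is $\cC_A$-measurable, \eqref{eq:box} gives $c:=\EE\prod_\eps K^\eps>0$.

Let $O=A\cup A'$, let $A^\eps$ be the copy of $A$ corresponding to $\eps$, and put $s_C=g(x_C)$ for $|C|=k$. Consider $\Psi=\prod_\eps G^\eps$, a function of the structure on $U\cup A'$. Among the $k$-subsets of $O$, it involves only the sets $A^\eps$. The variable $x_{A^\eps}$ occurs only in the factor $G^\eps$, which has mean zero in it. Consequently,
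\[
\EE\Psi=0,\qquad\EE\bigl[\Psi\bigm|s_C:C\subseteq O,\ |C|=k\bigr]=c\prod_{\eps\subseteq A}s_{A^\eps}.
\]

Carry out this construction for both limits, obtaining $S_i,g_i,c_i,\Psi_i$ with $S_1\cap S_2=A$. Choose their real variables $(x^1_C,x^2_C)$ independently for different $C$, as follows. If $|C|\ne k$, the two coordinates are independent. If $|C|=k$, choose a fair sign $s_C$, and choose the coordinates independently and uniformly subject to $g_1(x^1_C)=g_2(x^2_C)=s_C$. This defines a coupling. The functions $\Psi_1$ and $\Psi_2$ share only indices contained in $O$, so they are conditionally independent given the signs on $O$. Hence $\EE[\Psi_1\Psi_2]=c_1c_2>0$, and the coupling is not the independent one.
\end{proof}

\begin{corollary}\label{cor:couple}
Items~\ref{it:spec} and~\ref{it:couple} of Theorem~\ref{thm:main} are equivalent, and $\phi\in\UC[\ell]$ if and only if $\Spec(\phi)\cap[\ell]=\varnothing$.
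\end{corollary}

\begin{proof}
The quasirandom $k$-hypergraph of density $1/2$ is $\{k\}$-compatible and has spectrum $\{k\}$, by Corollary~\ref{cor:spec}. Both claims now follow from that corollary and Theorem~\ref{thm:disjoint}.
\end{proof}

\section{Omitting variables}\label{sec:omit}

We now prove the main implication of Theorem~\ref{thm:main}. It is the case $k=1$ of the following proposition, in which the second hypothesis always holds.

\begin{proposition}\label{prop:omit}
Let $\Spec(\phi)\subseteq B$ and $k\ge1$. Suppose that $\phi$ has an ordinary representation using no level in $[k-1]\setminus B$. Then $\phi$ has an order-blind representation whose real variables have levels in $B$ and whose order variables have levels at least $k$.
\end{proposition}

Let $U=N\sqcup W$ have two countably infinite sorts. Call a set $A$ \emph{forbidden} if $\varnothing\ne A\subseteq N$ and $|A|\notin B$. A \emph{representation of stage $m$} is a sorted representation of $\phi$ with uniform real variables $x_A$ for all finite $A\subseteq U$, and uniform orders $<_A$ for $A\subseteq N$ with $k\le|A|\le m$, satisfying the following conditions.
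\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
\item\label{S1} $X$ is independent of the family of order variables.
\item\label{S2} If $S$ is finite and $|S\cap N|\le m$, then $X_S$ is almost surely a function of the orders on subsets of $S\cap N$ and of the $x_A$ with $A\subseteq S$ not forbidden.
\end{enumerate}
The representation in the hypothesis, applied on $U$, has stage $k-1$.

\begin{lemma}\label{lem:step}
If $m\ge k$ and $\phi$ has a representation of stage $m-1$, then it has one of stage $m$.
\end{lemma}

\begin{proof}
Fix an $m$-set $V\subseteq N$, identified with $[m]$, and a value $o$ of the order variables on its proper subsets. Given $o$, the structure on $W\cup V$ is a function $f_o(x)$ of $x=(x_A)_{A\subseteq W\cup V}$. This function is equivariant under permutations of $W$. Partition the finite subsets of $W\cup V$ into
\[
\cT=\{A:V\subseteq A,\ A\text{ is not forbidden}\}
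\]
and its complement $\cD$. Thus $\cD$ consists of the sets not containing $V$, together with $V$ itself if $|V|\notin B$.

\emph{Step 1: a conditional law.}
For a structure $M$ on $W\cup V$, let $\partial M=(M_{(W\cup V)\setminus\{v\}})_{v\in V}$. Let $\kappa(\partial M)$ be the conditional law of $M$ given $\partial M$ under $\phi$. By Lemma~\ref{lem:proj}, the conditional law of $X_{W\cup V}$ given $\cC_V$ is $\kappa(\partial X_{W\cup V})$. If $|V|\notin B$, then $Q_V$ vanishes on $L^2(X)$, so conditioning also on $x_V$ does not change this law. Since $o$ and $x_\cD$ determine $\partial X_{W\cup V}$, we conclude that
\begin{equation}\label{eq:kernel}
\text{the law of $f_o(x)$ given $x_\cD$ is $\kappa(\partial f_o(x))$.}
\end{equation}

\emph{Step 2: replacing the forbidden variables.}
Let $z$ be a family of fresh uniform variables indexed by the forbidden subsets of $V$. Let $x^z$ be $x$ with these coordinates replaced by $z$. By~\ref{S2}, $\partial f_o(x^z)=\partial f_o(x)$ almost surely. Moreover, $x^z$ has the same law as $x$ and the same coordinates in $\cT$. Applying~\eqref{eq:kernel} to both $x$ and $x^z$ shows that
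\begin{equation}\label{eq:same}
(f_o(x),x_\cD,z)\quad\text{and}\quad(f_o(x^z),x_\cD,z)\quad\text{have the same law.}
\end{equation}

\emph{Step 3: compensating for the replacement.}
For finite $C\subseteq W$, let $\xi_C=(x_{C\cup V'})_{V'\subseteq V}$, and include $z$ in $\xi_\varnothing$. Both triples in~\eqref{eq:same} are arrays on $W$ of the form considered in Theorem~\ref{thm:HK}. The entry at a tuple with image $C$ records the structure on $C\cup V$ and all coordinates of $\xi_C$ except those indexed by $\cT$. The theorem gives fresh variables $u_C$ and an array $\tilde\xi=(\tilde x,\tilde z)$ such that, almost surely,
\begin{equation}\label{eq:comp}
f_o(\tilde x)=f_o(x^z),\qquad\tilde x_\cD=x_\cD,\qquad\tilde z=z.
\end{equation}
Let $A=C\cup V\in\cT$. Conditionally on $(\xi_{C'},u_{C'})_{C'\subsetneq C}$, the vector $\tilde\xi_C$ is uniform in its cube. By~\eqref{eq:comp}, all its coordinates other than $\tilde x_A$ agree with those of $\xi_C$. Hence $\tilde x_A$ is uniform conditionally on
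\begin{equation}\label{eq:lower}
z,\qquad(x_{A'})_{A'\subsetneq A},\qquad(u_{C'})_{C'\subsetneq C},
\end{equation}
and it is a function of these variables, $x_A$ and $u_C$. We fix such functions for each of the finitely many values of $o$.

\emph{Step 4: doing this for all $V$ at once.}
Give every $m$-set $V\subseteq N$ a fresh order $<_V$, and use it to identify $V$ with $[m]$. This determines $o$ for each $V$. Take a single family $z$, shared by all $V$, and a fresh uniform $u_A$ for every $A$ with $|A\cap N|=m$. The real variables of the new representation are
\[
y_\varnothing=(x_\varnothing,z),\qquad y_A=(x_A,u_A)\ \text{ if }|A\cap N|=m,\qquad y_A=x_A\ \text{ otherwise.}
\]
If $A\cap N=V$ has size $m$ and $A$ is not forbidden, define $\tilde x_A$ by Step~3, with $u_{C'\cup V}$ in place of $u_{C'}$. For all other $A$, put $\tilde x_A=x_A$. The new rule applies the old rule to $\tilde x$ and the old orders. It is invariant under sort-preserving injections, because Step~3 is symmetric in $W$ and each $V$ is enumerated by $<_V$.

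Condition on all the orders. Each $\tilde x_A$ is a function of $(y_{A'})_{A'\subseteq A}$. By~\eqref{eq:lower}, it is uniform given $(y_{A'})_{A'\subsetneq A}$, and hence also given all $y_{A'}$ with $A'\not\supseteq A$. Listing any finite family of indices by increasing size shows that the $\tilde x_A$ are i.i.d.\ uniform. By~\ref{S1} for the old representation, the new structure has conditional law $\phi$. This proves~\ref{S1} for the new one.

If $|S\cap N|<m$, the structure on $S$ has not changed. If $S\cap N=V$ has size $m$, then by~\eqref{eq:comp} it is $f_o(x^z)_S$ almost surely. This involves no forbidden variable, because $z$ belongs to $y_\varnothing$. So~\ref{S2} holds as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omit}]
Iterate Lemma~\ref{lem:step} until the stage is at least the largest arity in the language, and restrict to $N$. By~\ref{S2}, after a change on null sets, the rule uses only $x_\varnothing$, real variables with levels in $B$, and orders of level at least $k$.

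It remains to remove $x_\varnothing$. Let $E$ be an event determined by $X_S$ and the orders on the subsets of a finite set $S\subseteq N$. Let $E'$ be its copy on a disjoint set. These events are conditionally independent given $x_\varnothing$, with the same conditional probability. They are also independent, by~\ref{S1} and the fact that $\phi$ is a limit. Thus $\Pr[E\mid x_\varnothing]$ has variance zero. There are only countably many such events, so fixing a typical value of $x_\varnothing$ preserves the joint law of $X$ and the orders.
\end{proof}

\section{Supplying the orders}\label{sec:orders}

The orders in an order-blind representation can be taken from any source that breaks enough symmetry. We use this to finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:orders}.

Let $\zeta=(\zeta_A)$ consist of fresh real or order variables at some chosen levels. Say that $\zeta$ \emph{rigidifies} a finite set $V$ if, almost surely, no non-trivial permutation of $V$ fixes $(\zeta_A)_{A\subseteq V}$.

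\begin{lemma}\label{lem:rigid}
Real variables of level $j$ rigidify every set of size greater than $j$. Orders at all prime levels $p\le j$ rigidify every set of size at most $j$. If $\zeta$ rigidifies every set whose order is used by an order-blind representation, then $\zeta$ can replace its order variables.
\end{lemma}

\begin{proof}
If $|V|>j$, a non-trivial permutation of $V$ moves some $j$-subset, and the real variables are almost surely distinct. For the second statement, a non-trivial permutation has a power of prime order $p$. This power acts as a $p$-cycle on some $p$-subset, so it does not preserve the order on that subset.

For the last statement, fix for each $s$ a Borel linear order on the values of $(\zeta_A)_{A\subseteq[s]}$. Order an $s$-set $V$ by the enumeration $\alpha$ for which $\alpha^*\zeta$ is least. This enumeration is almost surely unique, so the resulting rule is equivariant. Conditionally on $\zeta$ the orders are fixed, and order-blindness shows that the law is unchanged.
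\end{proof}

\begin{corollary}\label{cor:extra}
In Theorem~\ref{thm:main}, \ref{it:blind}$\implies$\ref{it:extra}$\implies$\ref{it:spec}.
\end{corollary}

\begin{proof}
Real variables of level $1$ rigidify every finite set, and so do real and order variables of level $2$ together. This gives the first implication. For the second, Corollary~\ref{cor:spec} gives $\Spec(\phi)\subseteq(B\cup\{1\})\cap(B\cup\{2\})=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
For item~\ref{it:primes}, apply Lemma~\ref{lem:rigid} to the representation in Theorem~\ref{thm:main}\ref{it:blind}. Let $\zeta$ consist of real variables of level $b$ and orders at the prime levels up to $b$.

For item~\ref{it:sharp} with $p<b$, take $\phi_{p,b}$. It is not deterministic, so its spectrum is $\{b\}$ by Lemma~\ref{lem:example}, Theorem~\ref{thm:main} and Corollary~\ref{cor:spec}. Proposition~\ref{prop:counter} gives the claim. If $p=b$, take the limit in which a predicate holds on exactly one enumeration of each $p$-set, chosen uniformly and independently. It is $\ast$-$\{p\}$-compatible and not deterministic, so its spectrum is $\{p\}$. Suppose that a representation has no real variables of level less than $p$ and no orders of level $p$. As in Proposition~\ref{prop:counter}, the variables on a $p$-set are then fixed by a $p$-cycle with positive probability. That cycle would be an automorphism of the induced structure, which is impossible.

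In item~\ref{it:reduce}, necessity is immediate from Corollary~\ref{cor:spec} and the definitions. For sufficiency, apply Proposition~\ref{prop:omit} with $k=b+1$ to a representation witnessing $\Ind[b-1]$. The resulting rule uses orders only on sets of size greater than $b$. By Lemma~\ref{lem:rigid}, real variables of level $b$ can replace them.

The final assertion follows from item~\ref{it:primes} for the positive cases, and from item~\ref{it:sharp} with $p=2$ for the negative ones.
\end{proof}

\section{Unique inducibility and linear orders}\label{sec:induce}

In this section we prove Theorem~\ref{thm:induce}. The ``if'' direction is known: $\Ind[\ell]$ implies $\UC[\ell]$, the independent coupling of a $\UC[\ell]$ limit with $\lin$ satisfies $\UI[\ell]$, and quantifier-free definitions preserve $\UI[\ell]$~\cite[Theorems~3.2, 3.10 and~3.3]{CR23}.

For the converse, fix an ordinary representation of $\phi\in\UI[\ell]$ on $\NN_+$. We will freeze its low levels and then restore invariance under increasing maps by taking an ultralimit.

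\begin{lemma}\label{lem:freeze}
If $V$ is finite and $|V|\ge\ell$, then the isomorphism type of $X_V$ is independent of $(x_A)_{|A|\le\ell}$.
\end{lemma}

\begin{proof}
Let $F$ be a function of the isomorphism type, and put $G=\EE[F\mid x_A:|A|\le\ell]-\EE F$. Then $G$ is invariant under permutations of $V$. Write $x|_A=(x_C)_{C\subseteq A}$. Given a symmetric measurable function $w$ with values in $[0,1]$, use fresh randomness to make each $\ell$-set $A$ an edge with probability $w(x|_A)$. This is a coupling, so $\EE[G\prod_{A\in\binom V\ell}w(x|_A)]=0$. By polarization, any bounded symmetric functions $\bar w_A$, indexed by $A\in\binom V\ell$, satisfy
\[
\sum_\pi\EE\Bigl[G\prod_{A}\bar w_{\pi(A)}(x|_A)\Bigr]=0,
\]
where $\pi$ ranges over the permutations of $\binom V\ell$.

Choose disjoint intervals $J_v$ for $v\in V$. Let $w_A(x|_A)$ be any bounded function vanishing unless $x_v\in J_v$ for all $v\in A$, and let $\bar w_A$ be the sum of its relabelings. The integrands vanish unless the $x_v$ occupy all the intervals, one in each, and then only the corresponding $\pi$ contributes. By symmetry, the sum equals $|V|!\,\EE[G\prod_Aw_A(x|_A)]$. These products span a dense space of functions on $\{x_v\in J_v\text{ for all }v\}$, so $G=0$ almost everywhere on that set. Countably many such sets cover almost everything.
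\end{proof}

Fix typical values of all $x_A$ with $|A|\le\ell$, and call the resulting random structure $X^\circ$. Then $X^\circ_S$ is a function of the $x_A$ with $A\subseteq S$ and $|A|>\ell$. For $|S|\ge\ell$, its isomorphism type has the same law as under $\phi$.

Fix a non-principal ultrafilter $\cU$ on $\NN_+$. For $V=\{v_1<\dots<v_s\}\subseteq\QQ$ and a bounded function $g$ of maps $n\colon V\to\NN_+$, put
\[
\lim_ng(n)=\lim_{n(v_1)\to\cU}\cdots\lim_{n(v_s)\to\cU}g(n).
\]
Only increasing maps affect this limit, and adding coordinates on which $g$ does not depend leaves it unchanged.

A \emph{shape} is a pair $\Sigma=(V,\cB)$, where $V\subseteq\QQ$ is finite and $\cB$ is a family of subsets of $V$ of size greater than $\ell$. Shapes are ordered by inclusion in both coordinates. Let $\cA_\Sigma$ be the algebra of uniformly bounded families $F=(F_n)$, indexed by increasing $n\colon V\to\NN_+$, in which $F_n$ is a measurable function of $(x_{n(A)})_{A\in\cB}$. Restricting $n$ lets us regard $\cA_\Sigma$ as part of $\cA_{\Sigma'}$ when $\Sigma\le\Sigma'$.

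Any finitely many families have a limiting joint law under $\lim_n$, and these laws are consistent. By Kolmogorov's extension theorem, we may regard all families as random variables on one probability space. Sums, products and truncations are computed termwise, and $\EE F=\lim_n\EE F_n$. Joint laws are invariant under increasing relabelings of the rationals involved. Let $\cF_\Sigma$ be generated by $\cA_\Sigma$. Let $\cF_{<\Sigma}$ and $\cF_{\not\ge\Sigma}$ be the joins of the $\cF_{\Sigma'}$ over $\Sigma'<\Sigma$ and over $\Sigma'\not\ge\Sigma$, respectively.

\begin{lemma}\label{lem:shapes}
If $\Sigma=(V,\cB)$ with $\cB\ne\varnothing$, then $\EE[F\mid\cF_{\not\ge\Sigma}]=\EE[F\mid\cF_{<\Sigma}]$ for every bounded $\cF_\Sigma$-measurable $F$.
\end{lemma}

\begin{proof}
Let $V_0=V\setminus\bigcup\cB$. Every shape $\Sigma'\not\ge\Sigma$ omits some set $A\in\cB$ or some vertex $v\in V_0$. So a dense subspace of $L^2(\cF_{\not\ge\Sigma})$ is spanned by the products
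\[
G=\prod_{A\in\cB}G_A\prod_{v\in V_0}G_v
\]
of families bounded by $1$, where the shape of $G_A$ omits $A$ and that of $G_v$ omits $v$. We claim that, for $|F|\le1$,
\begin{equation}\label{eq:inner}
|\EE[FG]|^{2^{|V_0|}}\le\bigl\|\EE[F\mid\cF_{<\Sigma}]\bigr\|_1.
\end{equation}
Applying this to a multiple of $F-\EE[F\mid\cF_{<\Sigma}]$ proves the lemma. By $L^1$ approximation, we may assume in~\eqref{eq:inner} that $F\in\cA_\Sigma$. We may also assume $\EE[FG]\ge0$.

First we remove the factors $G_v$. Write $FG=G_vH$. Moving $v$ to any of $t$ nearby rationals, without crossing another rational in use, leaves $G_v$ and $\EE[G_vH]$ unchanged. Average the $t$ copies of $H$, apply Cauchy--Schwarz and let $t\to\infty$. This gives $\EE[G_vH]^2\le\EE[HH']$, where $H'$ is the copy in which $v$ is replaced by a new rational $v'$ immediately below it. Repeating this for each $v\in V_0$, we obtain
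\begin{equation}\label{eq:cube}
\EE[FG]^{2^{|V_0|}}\le\EE\Bigl[\prod_{\eps\subseteq V_0}F^\eps\prod_{A\in\cB}G'_A\Bigr].
\end{equation}
Here $F^\eps$ has $v'$ in place of $v$ for $v\in\eps$, and $G'_A$ is a product of copies of $G_A$. The sets in $\cB$ have not moved. Hence $F^\eps$ still uses only the sets in $\cB$, and $G'_A$ still omits $A$.

Let $V^+\supseteq V$ contain all rationals now in use. For each $n\colon V^+\to\NN_+$, fix the variables other than $(x_{n(A)})_{A\in\cB}$ at values that do not decrease the expectation of the product in~\eqref{eq:cube}. We may therefore assume that $G'_A\in\cA_{(V^+,\cB\setminus\{A\})}$.

Next we eliminate the coordinates $u\in V^+\setminus V$, in increasing order. For each value of the earlier coordinates, choose $n(u)$ larger than all of them, and so that the iterated limit over the later coordinates is close to its $\cU$-limit in $n(u)$. In this way each $n(u)$ becomes a function of the $n(v)$ with $v\in V$ and $v<u$, and the right side of~\eqref{eq:cube} changes by less than any prescribed $\delta>0$.

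After this substitution, $G'_A\in\cA_{(V,\cB\setminus\{A\})}$ and $F^\varnothing=F$. If $\eps\ne\varnothing$ and $v=\max\eps$, then $F^\eps$ does not depend on $n(v)$. Indeed, it does not use $v$ itself, and every new coordinate that it uses lies below $v$. Thus $F^\eps\in\cA_{(V\setminus\{v\},\cB)}$. All factors other than $F$ are now $\cF_{<\Sigma}$-measurable and bounded by $1$. Letting $\delta\to0$ proves~\eqref{eq:inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induce}]
For a structure $K$ on a finite set $V\subseteq\QQ$, consider the family of indicators of the event that $n$ is an embedding of $K$ in $X^\circ$. It belongs to $\cA_{(V,\binom V{>\ell})}$. These indicators define a random structure $Y$ on $\QQ$. For $|V|\ge\ell$, the isomorphism type of $Y_V$ has the same law as under $\phi$.

Choose countable sets $\cZ_\Sigma\subseteq\cA_\Sigma$ that contain these indicators, are compatible with increasing relabelings, and have the following property. For every finite product $F$ of members of $\cZ_\Sigma$, the variable $\EE[F\mid\cF_{<\Sigma}]$ is measurable with respect to $\bigcup_{\Sigma'<\Sigma}\cZ_{\Sigma'}$. Countably many rounds of adding families achieve this, since there are countably many shapes and each conditional expectation depends on only countably many generators. Let $Z_\Sigma$ be the sequence listing $\cZ_\Sigma$, with the same enumeration for isomorphic shapes.

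If $\cB=\varnothing$, then $Z_\Sigma$ is constant. Otherwise, Lemma~\ref{lem:shapes} shows that $Z_\Sigma$ is conditionally independent of $(Z_{\Sigma'})_{\Sigma'\not\ge\Sigma}$ given $(Z_{\Sigma'})_{\Sigma'<\Sigma}$. The conditional law depends only on the isomorphism type of $\Sigma$. We can therefore generate the joint law of the $Z_\Sigma$ recursively, in any order extending inclusion. Each non-constant $Z_\Sigma$ is a measurable function of its predecessors and a fresh uniform variable $u_\Sigma$, with the same function for isomorphic shapes.

Merge the variables $u_{(A,\cB)}$ with $\cB\ne\varnothing$ into one variable $u_A$. There are none unless $|A|>\ell$. We obtain measurable functions $g_s$ such that $Y$ can be generated by
\[
\beta^*Y=g_s(\beta^*u)\qquad\text{for every increasing $s$-tuple }\beta,
\]
where $\beta^*Y$ is the induced structure transported to $[s]$, and $g_s$ uses only levels greater than $\ell$.

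For each $s$ up to the largest arity and each structure $K$ on $[s]$, introduce an $s$-ary predicate $R_K$. Let $\psi$ be represented by declaring $R_K(\beta)$ when $g_s(\beta^*u)=K$, now for all injective $\beta$. Then $\psi\in\Ind[\ell]$. Given a linear order, let $I(R)(\alpha)$ say that the increasing rearrangement $\beta$ of $\alpha$ satisfies $R_K$ for some $K$ in which $R(\beta^{-1}\circ\alpha)$ holds. This is a quantifier-free definition.

On an $s$-set, $I^*(\psi\otimes\lin)$ is the law of $Y_{[s]}$ relabeled by a uniformly random bijection. For $s\ge\ell$, this law and $\phi$ are both exchangeable and give the same distribution of isomorphism types. Hence $I^*(\psi\otimes\lin)=\phi$.
\end{proof}

If $\phi$ is a limit of a universal theory $T$, then $I$ is also a definition between theories in the sense of~\cite{CR23}. It suffices to take for $\psi$ the universal theory whose finite models are the structures of positive probability under $\psi$.

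\section{Concluding remarks and open problems}\label{sec:conc}

Theorem~\ref{thm:counter} supplies the separations left open in~\cite{CR23}: no property $\UC[\ell]$ implies any property $\Ind[\ell']$ with $\ell'\ge1$. Our examples use asymmetric predicates. We do not know whether the same separations hold for hypergraphs.

For ordinary representations, Theorem~\ref{thm:orders} decides whether a given set of levels can be omitted whenever level $1$ is retained. It reduces the remaining cases to $\Ind[\ell]$. We do not have an intrinsic criterion for $\Ind[\ell]$, or for $\ast$-$\ell$-independence when $\ell\ge2$. Such a criterion cannot depend only on which limits are uniquely coupleable with $\phi$. Indeed, for $\ell\ge2$, the limit $\phi_{2,\ell+1}$ has neither property, the quasirandom $(\ell+1)$-hypergraph has both, and the two have the same spectrum. For $\Ind[1]$, the quasirandom tournament and graph give the same conclusion. The proof of Proposition~\ref{prop:counter} suggests looking for a cohomological invariant of the symmetric groups on at most $\ell+1$ points.

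\begin{thebibliography}{EMI97}

\bibitem[Ald81]{Ald81} D.~J. Aldous. Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.} 11 (1981), 581--598.

\bibitem[Aus08]{Aus08} T.~Austin. On exchangeable random variables and the statistics of large graphs and hypergraphs. \emph{Probab. Surv.} 5 (2008), 80--145.

\bibitem[CR20]{CR20} L.~N. Coregliano and A.~A. Razborov. Semantic limits of dense combinatorial objects. \emph{Russian Math. Surveys} 75 (2020).

\bibitem[CR23]{CR23} L.~N. Coregliano and A.~A. Razborov. Natural quasirandomness properties. \emph{Random Structures Algorithms} 63 (2023). arXiv:2012.11773.

\bibitem[CT18]{CT18} H.~Crane and H.~Towsner. Relatively exchangeable structures. \emph{J. Symb. Log.} 83 (2018).

\bibitem[CT24]{CT24} L.~N. Coregliano and H.~P. Towsner. On the equivalence of quasirandomness and exchangeable representations independent from lower-order variables. arXiv:2406.08195, version of June 2024.

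\bibitem[EMI97]{EMI97} D.~M. Evans, D.~Macpherson and A.~A. Ivanov. Finite covers. In \emph{Model Theory of Groups and Automorphism Groups}, London Math. Soc. Lecture Note Ser. 244, Cambridge University Press, 1997.

\bibitem[ES12]{ES12} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem[Gow06]{Gow06} W.~T. Gowers. Quasirandomness, counting and regularity for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 143--184.

\bibitem[Hoe48]{Hoe48} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem[Hoo79]{Hoo79} D.~N. Hoover. Relations on probability spaces and arrays of random variables. Preprint, Institute for Advanced Study, Princeton, 1979.

\bibitem[Kal05]{Kal05} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.

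\end{thebibliography}

\end{document}
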